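\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}^\infty}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Diff}{\mathrm{Diff}^\infty}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of centralizer rigidity]{A Short Proof of Centralizer Rigidity near Generic Elements of the Weyl Chamber Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~W.~Wang's centralizer rigidity theorem. For a perturbation of a generic element of the Weyl chamber flow on a compact quotient of an $\R$-split simple group of higher rank, the smooth centralizer is a Lie group, and if its dimension is at least two, then the perturbation is smoothly conjugate to an element of the flow. We also prove the semisimple version. The conjugacy is obtained as an orbit of an action of the group on a space of pairs of points. Neither a cocycle rigidity theorem nor Pesin theory is used.
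\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The smooth centralizer of a diffeomorphism $f$ of a closed manifold $X$ is the group
\[
\cZ(f)=\{g\in\Diff(X): gf=fg\}.
\]
Smale \cite{Smale} asked whether it is typically generated by $f$, and for $C^1$ diffeomorphisms this is true \cite{BCW}. Algebraic systems can have much larger centralizers. \emph{Centralizer rigidity} is the statement that a perturbation which keeps enough of these symmetries is again algebraic.

Let $G$ be a connected $\R$-split semisimple Lie group, $\fa$ a split Cartan subalgebra, and $\Gamma$ a cocompact lattice. The \emph{Weyl chamber flow} is the action of $A=\exp\fa$ on $X=G/\Gamma$ by left translations. An element $e^{v}$ of the flow is \emph{generic} if no root vanishes on $v$. For $\mathrm{SL}_n\R$, the generic elements are the positive diagonal matrices with distinct entries.

We give a new proof of the two main theorems of \cite{W}.

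\begin{thm}[Wang]\label{simple}
Let $G$ be a connected $\R$-split simple Lie group with finite center and rank $k\ge2$. Let $\Gamma$ be a cocompact lattice, and let $f_0$ be a generic element of the Weyl chamber flow on $X=G/\Gamma$. For every $K>0$ there is $\delta>0$ with the following property. If $f\in\Diff(X)$ satisfies
\begin{equation}\label{close}
d_{C^2}(f,f_0)\le K,\qquad d_{C^1}(f,f_0)<\delta,
\end{equation}
then $\cZ(f)$ is a Lie group, possibly disconnected, and
\begin{itemize}
\item either $\dim\cZ(f)\le1$,
\item or $\cZ(f)$ contains $\R^k$ with finite index, and $f$ is $C^\infty$-conjugate to an element of the Weyl chamber flow.
\end{itemize}
\end{thm}

For semisimple groups only the dimension bound changes.

\begin{thm}[Wang]\label{semisimple}
Let $G$ be a connected $\R$-split semisimple Lie group with finite center, whose simple factors have ranks $k_i\ge2$, and let $k=\sum k_i$. Then Theorem~\ref{simple} holds with the first alternative replaced by $\dim\cZ(f)\le k-\min_ik_i+1$.
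\end{thm}

The topology of this Lie group is the $C^0$ topology, and we show that it is also the $C^\infty$ topology.

\subsection{Historical remarks and comparison with earlier proofs}

Centralizer rigidity for partially hyperbolic maps began with Damjanovi\'c, Wilkinson and Xu \cite{DWX}, and a general program is set out in \cite{DWWX}.

The proof in \cite{W} has four substantial parts. The center-fixing centralizer is shown to be a Lie group, using global $C^r$ holonomies, $C^r$-homogeneity and Journ\'e's lemma. It is shown to have finite index, using a theorem of Witte and the finiteness of $\mathrm{Out}(\Gamma)$. A conjugacy is obtained from cocycle rigidity, which rests on Theorems~7.2 and~12.2 of Vinhage and Z.~J.~Wang \cite{VW}. Finally, Pesin theory shows that the commuting maps are partially hyperbolic, which is used to make the conjugacy smooth. The extensions to twisted flows and non-generic elements in \cite{W2,WW} build on this scheme.

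None of the tools just named is needed here. Beyond textbook material we quote five results, stated in Section~\ref{prelim}: leaf conjugacy, normal forms, the Bochner--Montgomery theorem, property (T), and subelliptic regularity. A version of each is also used in \cite{W}. We do not reprove the results of \cite{W} on general partially hyperbolic maps or on discretized Anosov flows.

Several ideas below are borrowed. From \cite{W} we take the overall strategy, the use of holonomy to compare symmetries with translations, the contraction along root directions, and the averaging argument in Proposition~\ref{constant}(b). The linear holonomies we use are those of \cite{BGV}. Closing up cycles that some element contracts is the basis of the geometric method of Damjanovi\'c and Katok \cite{DK}. Vinhage \cite{V} and Vinhage--Wang \cite{VW} treated the remaining cycles as a central extension, and Step~1 of Lemma~\ref{algebra} is a form of that idea. The rest of that lemma adapts computations of Steinberg \cite{St}. Taking limits along a Weyl chamber wall, as in Section~\ref{smooth}, is due to Katok and Spatzier \cite{KS97}. Normal forms for jets along stable manifolds, which enter in Section~\ref{lie}, also appear in recent work of Tsujii \cite{Ts}.

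\subsection{Organization and outline of the proof}

Section~\ref{prelim} fixes notation and collects the quoted results.

In Section~\ref{lie} we show that $\cZ(f)$ is a Lie group. The jets of a commuting map at all points depend polynomially on one jet at one point, and this forces the $C^0$ and $C^\infty$ topologies to agree. No bunching condition is involved, so one neighborhood of $f_0$ serves for all orders of differentiability.

In Section~\ref{dichotomy} we show that $f$-invariant vector fields are almost constant. This reduces both theorems to a rigidity statement about $f$ and a single vector field.

In Section~\ref{conj} we let the root groups act on pairs $(x,y)$, with $x$ moving algebraically and $y$ following along the stable or unstable leaves of $f$. These motions generate an action of the universal cover of $G$, and an orbit is the graph of a conjugacy.

In Section~\ref{smooth} we show that the conjugacy is smooth. Along a root group, its normal form coordinates lie in a finite-dimensional space of functions that is invariant under translations and a dilation. They are therefore polynomials.

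\section{Preliminaries}\label{prelim}

\subsection{Semisimple Lie groups}

We work in the setting of Theorem~\ref{semisimple}, which contains Theorem~\ref{simple}. Replacing $G$ by its universal cover and $\Gamma$ by its preimage does not change $X$. So \emph{from now on $G$ is simply connected}, and its center may be infinite.

Choose root vectors $e_\alpha$ such that $H_\alpha=[e_\alpha,e_{-\alpha}]$ satisfies $\alpha(H_\alpha)=2$. Put $u_\alpha(t)=\exp(te_\alpha)$ and $U_\alpha=u_\alpha(\R)$. Write $f_0=e^{v_0}$, call $\alpha$ positive if $\alpha(v_0)>0$, and let $N^+$ and $N^-$ be the groups generated by the positive and the negative root groups. The product maps $N^\pm\times A\times N^\mp\to G$ are open embeddings.

We identify $TX$ with $X\times\fg$ by right-invariant vector fields, and use an inner product on $\fg$ for which the root decomposition is orthogonal. For $n\in N^\pm$ put $|n|=|\log n|$.

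Call $b\in\fa$ \emph{full} if its projection to every simple factor is nonzero. Call two vectors of $\fa$ \emph{transverse} if their projections to every simple factor are linearly independent, that is, if every nontrivial linear combination of them is full.

\begin{lem}\label{full}
Let $b$ be full. Then every root that vanishes on $b$ is the sum of two roots that do not, and $e^b$ is ergodic on $X$.
\end{lem}

\begin{proof}
The vectors $e_\beta$ with $\beta(b)\ne0$ and their pairwise brackets span an ideal. It meets every simple factor nontrivially, so it is $\fg$. This proves the first claim. By Mautner's lemma, an $e^b$-invariant $L^2$ function is invariant under each $U_\beta$ with $\beta(b)\neq0$, and hence under $G$.
\end{proof}

\subsection{Partial hyperbolicity and leaf conjugacy}

Fix $K$, and let $f$ satisfy \eqref{close} with $\delta$ small. We write $o(1)$ for a quantity that tends to $0$ with $\delta$, uniformly in $f$ and in the points involved. Constants $C,c>0$ do not depend on $f$. Put $\kappa=\frac12\min_\alpha|\alpha(v_0)|$ and $\Lambda=\max_\alpha|\alpha(v_0)|$.

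The decomposition of $\fg$ into eigenspaces of $\operatorname{ad}v_0$ persists as an $o(1)$-close continuous $Df$-invariant splitting $TX=\bigoplus_\chi E_\chi$, with
\begin{equation}\label{rates}
|Df\,w|=e^{\chi+o(1)}|w|\qquad(w\in E_\chi).
\end{equation}
Let $E^-$, $E^c$, $E^+$ be the sums over $\chi<0$, $\chi=0$, $\chi>0$. The bundles $E^-$ and $E^+$ integrate uniquely to the stable and unstable foliations $\W^-$ and $\W^+$, with leaf distances $d_\pm$. Their local leaves are $C^\infty$, vary continuously in the $C^\infty$ topology, and are $o(1)$-close in $C^1$ to local orbits of $N^\pm$ \cite{HPS}. The bundles are characterized by growth rates, so $\cZ(f)$ preserves them and both foliations.

The bundle $E^c$ is H\"older, with exponent and constant independent of $f$. Indeed, by the $C^2$ bound there is $M>1$ such that $d(x,y)\le M^{-m}$ implies $\|Df^{\pm m}(x)-Df^{\pm m}(y)\|\le C$. By \eqref{rates}, a unit vector of $E^c(x)$ then has components of size at most $Ce^{-\kappa m}$ along $E^\pm(y)$.

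\begin{thm}[{\cite[Theorems 6.8, 7.1, 7.2]{HPS}}]\label{hps}
There is a homeomorphism $\phi$ of $X$, $o(1)$-close to the identity, that sends the $A$-orbits to the leaves of an $f$-invariant foliation tangent to $E^c$. It is $C^1$ along the orbits, and its derivative along them is continuous and $o(1)$-close to the inclusion $\fa\to\fg$. Moreover $\phi^{-1}f\phi(x)=e^{\tau(x)}x$ for a continuous function $\tau=v_0+o(1)$ with values in $\fa$.
\end{thm}

We lift $\phi$ and the foliations to $G$, taking the lift of $\phi$ that is close to the identity, and put $\hat\W^\pm=\phi^{-1}\W^\pm$. We say that $g\in\cZ(f)$ has \emph{displacement} $\tau\colon G\to\fa$ if $\phi^{-1}g\phi$ has a lift of the form $\hat g(x)=e^{\tau(x)}x$. Thus $f$ has displacement $v_0+o(1)$.

\begin{lem}\label{star}
For $x\in G$, the leaf $\hat\W^\pm(x)$ lies in $AN^\pm x$. For $n\in N^\pm$, it meets $Anx$ in exactly one point $n\star x$, which is continuous in $(n,x)$. If $g$ has displacement $\tau$, then
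\begin{equation}\label{equiv}
\hat g(n\star x)=\bigl(e^{\tau(x)}ne^{-\tau(x)}\bigr)\star\hat g(x).
\end{equation}
There are $r,\eta>0$, independent of $f$, such that for $|n|\le r$,
\begin{equation}\label{holder}
d(n\star x,nx)=o(1),\qquad d_\pm\bigl(\phi(x),\phi(n\star x)\bigr)\le C|n|^\eta.
\end{equation}
\end{lem}

\begin{proof}
We treat $N^-$. Fix a small $r$. Parametrize the local stable leaf of $\phi(x)$ by a map $j_x$ on $\{n\in N^-:|n|\le2r\}$ that sends $1$ to $\phi(x)$, is continuous in $x$, and is $o(1)$-close to $n\mapsto nx$. Write $y=\phi^{-1}j_x(n)$ as $n^+an^-x$. The triple $(n^+,a,n^-)$ is $o(1)$-close to $(1,1,n)$.

We have $\hat f^mx=a_mx$ and $\hat f^my=a_m'y$, where $\log a_m$ and $\log a_m'$ are $m(v_0+o(1))$. These orbits are asymptotic, so $a_m'n^+an^-a_m^{-1}\to1$. The $N^+$-component of this element is $a_m'n^+(a_m')^{-1}$, which forces $n^+=1$. The map $n\mapsto n^-$ is injective, because a local stable leaf meets a center plaque at most once. By Brouwer's theorem its image contains $\{|n|\le r\}$. This proves the first two assertions for local leaves and $|n|\le r$, together with the first estimate.

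Now $\hat f$ preserves every coset of $A$, and $Anx=A(a_mna_m^{-1})\hat f^mx$ with $a_mna_m^{-1}\to1$. Also, $\hat f^m$ carries any two points of $\hat\W^-(x)$ into the local leaf of $\hat f^mx$ when $m$ is large. The global assertions follow, and uniqueness gives \eqref{equiv}.

Finally, if $|n|\le re^{-2\Lambda m}$, then $\hat f^{-m}(n\star x)=n'\star\hat f^{-m}x$ with $|n'|\le r$. Hence the leaf distance in \eqref{holder} is at most $Ce^{-\kappa m}$, and we may take $\eta=\kappa/(2\Lambda)$.
\end{proof}

\subsection{Accessibility}

A \emph{chain} is a finite sequence $x_i=n_i\star x_{i-1}$ with \emph{steps} $n_i\in N^+\cup N^-$. The next lemma is the usual degree argument for stable accessibility; compare \cite{GPS}.

\begin{lem}\label{chains}
Any two points of $G$ at distance at most $\operatorname{diam}X$ are joined by a chain with at most $C$ steps, all satisfying $|n_i|\le r/2$.
\end{lem}

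\begin{proof}
The groups $N^\pm$ generate $G$. By Sard's theorem, some product map $(n_1,\dots,n_l)\mapsto n_l\cdots n_1$, with each factor ranging over $N^+$ or $N^-$, is a submersion at a point where all $|n_i|<r/2$. Appending the inverse factors, we may assume that its value there is $1$. Take a continuous section $z\mapsto(n_i(z))$ over a small closed ball about $1$. The endpoint of the chain from $x$ with steps $n_i(z)$ is continuous in $z$ and $o(1)$-close to $zx$. By Brouwer's theorem these endpoints cover a ball of fixed radius about $x$. Now concatenate a bounded number of such chains.
\end{proof}

\subsection{Normal forms}

An \emph{extension} of $g\in\cZ(f)$ is a $C^\infty$ diffeomorphism of $X\times\R^l$ that covers $g$ and preserves $X\times\{0\}$. We allow $l=0$. An extension $F$ of $f$ has \emph{narrow band spectrum} if its derivative along $X\times\{0\}$ preserves a continuous splitting of $E^-\oplus\R^l$ and multiplies lengths in the $i$th summand by factors in $[e^{\lambda_i},e^{\mu_i}]$, where
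\[
\lambda_1\le\mu_1<\dots<\lambda_s\le\mu_s<0,\qquad\mu_i-\lambda_i<|\mu_s|\quad\text{for all }i.
\]

\begin{thm}[Guysinsky--Katok \cite{GK}; Kalinin--Sadovskaya \cite{KaSa}]\label{nf}
Let $F$ have narrow band spectrum. Then there are an integer $q$ and $C^\infty$ charts $\cH_x$, from a neighborhood of $\W^-(x)\times\{0\}$ in $\W^-(x)\times\R^l$ into $E^-(x)\times\R^l$, with $\cH_x(x,0)=0$. They depend continuously on $x\in X$ in the $C^\infty$ topology on compact sets, and satisfy the following.
\begin{enumerate}
\item[(a)] If an extension $\tilde g$ of $g$ commutes with $F$, then $\cH_{gx}\circ\tilde g\circ\cH_x^{-1}$ is a polynomial of degree at most $q$.
\item[(b)] If $l=0$ and $y\in\W^-(x)$, then $\cH_x\circ\cH_y^{-1}$ is a polynomial of degree at most $q$.
\end{enumerate}
\end{thm}

Part (a) combines the normal form and centralizer theorems of \cite{GK}. The charts there are defined near $(x,0)$, and they extend along the leaf by iterating $F$. Part (b) is from \cite{KaSa}. By \eqref{rates} the theorem applies to $F=f$. Using $f^{-1}$, we have the same statements for $\W^+$.

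\subsection{Three further results}

\begin{thm}[Bochner--Montgomery; see {\cite[Chapter V]{MZ}}]\label{bm}
A locally compact group that acts continuously and faithfully on a connected manifold by $C^\infty$ diffeomorphisms is a Lie group, and the action is $C^\infty$.
\end{thm}

\begin{thm}[{\cite[Sections 1.3, 1.7, 3.5]{BHV}}]\label{T}
A lattice in a connected semisimple Lie group whose simple factors have real rank at least $2$ has property \textup{(T)}, and hence finite abelianization. The center of the group need not be finite.
\end{thm}

\begin{thm}[Katok--Spatzier; a case of {\cite[Theorem 2.1]{KS94}}]\label{subell}
A continuous function $\varphi$ on $X$ is $C^\infty$ if the derivatives $e_\alpha^m\varphi$ exist and are continuous for all roots $\alpha$ and all $m\ge1$.
\end{thm}

\section{The centralizer is a Lie group}\label{lie}

\begin{thm}\label{liegroup}
The $C^0$ and $C^\infty$ topologies agree on $\cZ(f)$ and make it a Lie group acting smoothly on $X$. Its Lie algebra is therefore the space $\fz(f)$ of $f$-invariant $C^\infty$ vector fields.
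\end{thm}

Embed $X$ in a Euclidean space, so that maps into $X$ are vector valued. Let $J^jg(x)$ be the Taylor polynomial of order $j$ at $0$ of the map $w\mapsto g(e^wx)$, $w\in\fg$. Then $\|g\|_j=\sup_x|J^jg(x)|$ is a $C^j$ norm. A \emph{stable leg} is a pair of points of $X$ on one stable leaf, at leaf distance at most $1$. \emph{Unstable legs} are defined in the same way. The legs of each kind form a compact subset of $X\times X$.

\begin{lem}\label{jets}
For every $j\ge1$ there are $j'$ and polynomial maps $\Pi_{x,y,x',y'}$ of bounded degree, with coefficients continuous in the stable legs $(x,y)$ and $(x',y')$, such that
\[
J^jg(y)=\Pi_{x,y,gx,gy}\bigl(J^{j'}g(x)\bigr)
\]
whenever $g\in\cZ(f)$ and both $(x,y)$ and $(gx,gy)$ are stable legs. The same holds for unstable legs.
\end{lem}

\begin{proof}
Identify $X\times\fg^j$ with the space of $j$-jets at $0$ of curves in $X$, by sending $(x,w_1,\dots,w_j)$ to the jet of $t\mapsto\exp(\sum t^iw_i)x$. Each $g\in\cZ(f)$ acts on this space by an extension $\tilde g$. Let $F$ be $\tilde f$ followed by the reparametrization $t\mapsto e^{-3\Lambda}t$. Then $F$ commutes with every $\tilde g$, and its derivative on $E^-\oplus\fg^j$ along the zero section is
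\[
Df|_{E^-}\oplus e^{-3\Lambda}Df\oplus\dots\oplus e^{-3j\Lambda}Df.
\]
By \eqref{rates}, its bands are disjoint, lie below $-\kappa$, and have width $o(1)$ \emph{independently of $j$}. So Theorem~\ref{nf} applies, and $Q=\cH_{gx}\circ\tilde g\circ\cH_x^{-1}$ is a polynomial of degree at most $q$.

Thus $Q$ equals its Taylor polynomial of order $q$ at $0$. By the chain rule, its coefficients are polynomials in $J^{j+q}g(x)$, with coefficients continuous in $(x,gx)$. Next, $J^jg(y)$ is a polynomial in the fiber derivatives of $\tilde g$ at $(y,0)$ of order at most $j$, with coefficients continuous in $gy$. We compute these derivatives from $\tilde g=\cH_{gx}^{-1}\circ Q\circ\cH_x$. Apart from the coefficients of $Q$, the chain rule involves only the jet of $\cH_x$ at $(y,0)$ and the jet of $\cH_{gx}^{-1}$ at $\cH_{gx}(gy,0)$. These are continuous functions of the two legs. This gives $\Pi$ in local trivializations of $E^-$, and a partition of unity gives it globally.
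\end{proof}

\begin{proof}[Proof of Theorem~\ref{liegroup}]
A leafwise path of small diameter in $X$ stays in one plaque. So there are $r_1>0$ and a $C^0$-open neighborhood $\mathcal U$ of the identity in $\cZ(f)$ whose elements send legs of length at most $r_1$ to legs. Fix $x_0\in X$. Let $\mathcal P$ be the compact space of sequences $\xi=(x_0,\dots,x_l)$ whose consecutive pairs are alternately stable and unstable legs of length at most $r_1$. By Lemma~\ref{chains} we can fix $l$ so that the endpoint map $\mathcal P\to X$ is onto.

Fix $j$, and apply Lemma~\ref{jets} to each leg in turn. For $g\in\mathcal U$ we find that $J^jg(x_l)$ is a polynomial of bounded degree in a finite jet of $g$ at $x_0$, with coefficients continuous in $(\xi,g\xi)$. Regard these coefficients as functions of $\xi$. They are elements $c_1(g),\dots,c_m(g)$ of the Banach space of continuous vector-valued functions on $\mathcal P$. They depend continuously on $g$ in the $C^0$ topology, and
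\begin{equation}\label{span}
\bigl(\xi\mapsto J^jg(x_l)\bigr)\in\operatorname{span}\{c_1(g),\dots,c_m(g)\}.
\end{equation}

Choose $g_*\in\mathcal U$ at which this span has maximal dimension, and choose a basis from among the $c_i(g_*)$. By maximality, the same $c_i$ form a basis of the span for all $g$ near $g_*$.

Let $g_n\to g_*$ in $C^0$. The functions \eqref{span} for $g_n$, divided by $\|g_n\|_j$, have norm one. Their coordinates in these bases are therefore bounded, so they form a precompact sequence. Since the endpoint map is onto, $g_n/\|g_n\|_j$ is precompact in $C^j$. If $\|g_n\|_j$ were unbounded, some limit point would have norm one and vanish identically. So $g_n$ is itself precompact in $C^j$, and $g_n\to g_*$ in $C^j$. If instead $g_n$ converges in $C^0$ to an arbitrary $g\in\cZ(f)$, we apply this to $g_ng^{-1}g_*$. As $j$ was arbitrary, the two topologies agree.

In particular, $\|g\|_1$ and $\|g^{-1}\|_1$ are bounded on some closed $C^0$-ball $\mathcal B\subset\cZ(f)$ about the identity. Any sequence in $\mathcal B$ thus has a uniformly Cauchy subsequence $g_n$. We have $d_{C^0}(g_ng_m^{-1},\mathrm{id})=d_{C^0}(g_n,g_m)$. So for each $j$ there is $m$ such that $\|g_ng_m^{-1}-\mathrm{id}\|_j\le1$ for all $n\ge m$. Hence $g_n$ is bounded in every $C^j$, and it converges in $C^\infty$ to an element of $\mathcal B$. This shows that $\cZ(f)$ is locally compact, and Theorem~\ref{bm} finishes the proof.
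\end{proof}

\section{Dichotomy of the centralizer}\label{dichotomy}

\subsection{Invariant vector fields are almost constant}

Fix $c_0>0$ such that $\|\Ad e^w\|\le2$ for all $w\in\fa$ with $|w|\le c_0$.

\begin{prop}\label{constant}
\textup{(a)} Every $V\in\fz(f)$ is tangent to $E^c$, and $|V(y)-V(x)|\le o(1)|V(x)|$ for all $x,y\in X$. In particular, $V$ is determined by its value at one point, and $\dim\fz(f)\le k$.

\textup{(b)} If $g\in\cZ(f)$ has displacement bounded by $c_0$, then the restriction of $\hat g$ to each coset $Ax\cong\fa$ has derivative $I+o(1)$.
\end{prop}

\begin{proof}
The full $Df$-orbit of $V(x)$ is bounded, so $V(x)\in E^c(x)$. Identify each $E^c(x)$ with $\fa$ by orthogonal projection. For $g\in\cZ(f)$, let $B_g(x)\in\mathrm{GL}(\fa)$ represent $Dg|_{E^c(x)}$. The functions $B_g$ are H\"older with a fixed exponent. Moreover $B_f=I+o(1)$, and the H\"older constant of $B_f$ is bounded independently of $f$.

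For $d_-(x,y)\le C$, put $\Theta_m(x,y)=B_{f^m}(y)^{-1}B_{f^m}(x)$. Then
\[
\Theta_{m+1}-\Theta_m=B_{f^{m+1}}(y)^{-1}\bigl(B_f(f^mx)-B_f(f^my)\bigr)B_{f^m}(x).
\]
This has norm at most $e^{(2m+1)\epsilon}\min(\epsilon,Ce^{-cm})$ for some $\epsilon=o(1)$. Summing over $m$, we see that $\Theta_m$ converges to a limit $\Theta(x,y)=I+o(1)$. The expressions
\begin{align*}
\Theta_m(x,y)V(x)-V(y)&=B_{f^m}(y)^{-1}\bigl(V(f^mx)-V(f^my)\bigr),\\
B_g(y)\Theta_m(x,y)-\Theta_m(gx,gy)B_g(x)&=B_{f^m}(gy)^{-1}\bigl(B_g(f^my)-B_g(f^mx)\bigr)B_{f^m}(x)
\end{align*}
tend to zero by H\"older continuity. Hence
\[
V(y)=\Theta(x,y)V(x),\qquad B_g(y)=\Theta(gx,gy)B_g(x)\Theta(x,y)^{-1}.
\]
The same holds on unstable leaves. Applying the first identity along the $\phi$-image of a chain from Lemma~\ref{chains} proves (a).

In (b), $\hat g$ sends such a chain to a chain with steps of size at most $r$, by \eqref{equiv}. So the second identity gives $\|B_g(y)-B_g(x)\|\le o(1)\|B_g(x)\|$ for all $x,y$. By Theorem~\ref{hps}, the derivative $M(w)$ of $\hat g$ on $Ax\cong\fa$ satisfies
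\[
\|M(w')-M(w)\|\le o(1)\|M(w)\|\qquad(w,w'\in\fa).
\]
This map of $\fa$ is at bounded distance from the identity. Hence, for a unit vector $u$, the average of $M(tu)u$ over $0\le t\le T$ tends to $u$ as $T\to\infty$. It follows that $\|I-M(w)\|\le o(1)\|M(w)\|$, which gives (b).
\end{proof}

\subsection{Proof of Theorems \ref{simple} and \ref{semisimple}}

The main step is the following proposition, whose proof occupies Sections~\ref{conj} and~\ref{smooth}.

\begin{prop}\label{rigid}
Let $v\in\fa$ be transverse to $v_0$, and let $\delta$ be small enough, depending on $v$. If some $V\in\fz(f)$ satisfies $\sup|V-v|<\delta$, then $f$ is $C^\infty$-conjugate to an element of $A$.
\end{prop}

We also need the centralizer of the model. It is computed in much greater generality in \cite{DWWX}, but our case is quick.

\begin{lem}\label{model}
If $a\in A$ and $\cZ(a)$ is a Lie group of dimension at most $k$, then $A\cong\R^k$ has finite index in it.
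\end{lem}

\begin{proof}
Since $\Ad$ is injective on $A$, the group $A$ acts faithfully, so it is the identity component of $\cZ(a)$. For $g\in\cZ(a)$ we thus have $ge^wg^{-1}=e^{Lw}$ with $L\in\mathrm{GL}(\fa)$, and
\[
Dg(e^wx)=\Ad(e^{Lw})\,Dg(x)\Ad(e^{-w})\qquad(w\in\fa).
\]
In a basis of weight vectors, $A$ therefore multiplies each entry of $Dg$ by a positive character. The entries are bounded, so they are $A$-invariant, and by ergodicity they are constant. Thus $Dg$ is a fixed automorphism of $\fg$ preserving $\fa$. Such automorphisms form a real algebraic group, whose identity component $\Ad(A)$ has finite index. The kernel of $g\mapsto Dg$ is a compact group of isometries that meets $A$ trivially, so it is finite.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{simple} and~\ref{semisimple}]
Put $m=k-\min_ik_i+2$. By Theorem~\ref{liegroup}, Proposition~\ref{constant}(a) and Lemma~\ref{model}, it suffices to show that for small $\delta$, every $f$ with $\dim\fz(f)\ge m$ is smoothly conjugate to an element of $A$.

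Suppose that $f_n\to f_0$ is a sequence of counterexamples. Fix $x_0$, and choose an $m$-dimensional subspace of $\{V(x_0):V\in\fz(f_n)\}$ for each $n$. Along a subsequence these converge to a subspace $L\subset\fa$. The projection of $L$ to the $i$th simple factor has dimension at least $m-(k-k_i)\ge2$. So the vectors of $L$ that are not transverse to $v_0$ lie in finitely many proper subspaces. Choose $v\in L$ outside them, and choose $V_n\in\fz(f_n)$ with $V_n(x_0)\to v$. By Proposition~\ref{constant}(a), $V_n\to v$ uniformly. This contradicts Proposition~\ref{rigid}.
\end{proof}

\section{Construction of the conjugacy}\label{conj}

From now on $v$ and $V$ are as in Proposition~\ref{rigid}, and $o(1)$ may depend on $v$. Let $P$ be the plane spanned by $v_0$ and $v$, and let $P_0=\Z v_0+\R v$. Every nonzero vector of $P$ is full and has a positive multiple in $P_0$.

Let $\psi_t$ be the flow of $V$. For $b=mv_0+tv\in P_0$ put $g_b=f^m\psi_t\in\cZ(f)$. Pulling $V$ back by $\phi$ gives a continuous vector field $v+o(1)$ on each coset $Ax$. It has complete integral curves by Peano's theorem, and $\phi$ sends them to orbits of $V$. So $\psi_t$ has displacement $t(v+o(1))$, and $\hat g_b=\hat f^m\hat\psi_t$ defines an action of $P_0$ on $G$. Apply Proposition~\ref{constant}(b) to $\psi_t$ for small $t$, apply \eqref{rates} to $f$, and compose. For each fixed $b\in P_0$ we get
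\begin{equation}\label{gb}
\hat g_b(x)=e^{b+o(1)}x,\qquad D(\hat g_b|_{Ax})=I+o(1).
\end{equation}

The goal of this section is the following.

\begin{prop}\label{top}
There are a homeomorphism $h$ of $X$ and a continuous homomorphism $\ell\colon P_0\to\fa$ such that $g_b\circ h=h\circ e^{\ell(b)}$ for all $b\in P_0$. Moreover, $h$ sends $N^\pm$-orbits into leaves of $\W^\pm$, and $\ell(v_0)=v_0+o(1)$ and $\ell(v)=v+o(1)$.
\end{prop}

\subsection{Root groups acting on pairs}

Let $Y=\{(x,y)\in G\times G:y\in Ax\}$. For $a\in A$ and $u\in U_\alpha\subset N^\pm$, define
\[
\bar a(x,y)=(ax,y),\qquad\bar u(x,y)=(ux,y'),\quad\text{where }\{y'\}=\hat\W^\pm(y)\cap Aux.
\]
If $y=a'x$, then $y'=(a'ua'^{-1})\star y$. By Lemma~\ref{star} these formulas define continuous actions $\bar A$ and $\bar U_\alpha$ on $Y$, and
\[
\bar a\,\bar u\,\bar a^{-1}=\overline{aua^{-1}}.
\]

Let $S$ be the group of homeomorphisms of $Y$ generated by all the $\bar U_\alpha$. The action on the first coordinate gives a homomorphism $\pi\colon S\bar A\to G$. For $b\in P$, let $S_b$ be the subgroup generated by the $\bar U_\alpha$ with $\alpha(b)<0$.

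\begin{lem}\label{stable}
The map $\pi$ is injective on $S_b$ for every $b\in P$.
\end{lem}

\begin{proof}
There are only finitely many groups $S_b$, so it suffices to treat one fixed $b\in P_0$. Let $u_l\cdots u_1=1$, with $u_i\in U_{\alpha_i}$ and $\alpha_i(b)<0$. Apply $\bar u_1,\dots,\bar u_l$ in turn to a point $(x,y_0)\in Y$. The second coordinates form a chain $y_0,\dots,y_l$ with steps $n_i\in U_{\alpha_i}$, and $y_l\in Ay_0$. We must show that $y_l=y_0$.

Write $\hat g_b^my_l=e^{w_m}\hat g_b^my_0$ with $w_m\in\fa$. By \eqref{equiv} and \eqref{gb}, the image of the chain under $\hat g_b^m$ has steps of size at most $e^{m\alpha_i(b)/2}|n_i|$. By \eqref{holder}, the $\phi$-images of its endpoints are at distance $O(e^{-cm})$, where $c>0$ depends only on $b$ and $\eta$. Since $\phi^{-1}$ is uniformly continuous, $w_m\to0$. Since $\phi$ is uniformly bi-Lipschitz on small pieces of $A$-orbits, $|w_m|=O(e^{-cm})$. On the other hand, the derivative estimate in \eqref{gb} gives $|w_m|\ge e^{-o(1)m}|w_0|$. Hence $w_0=0$.
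\end{proof}

\subsection{The root groups generate an action of $G$}

The next lemma uses no dynamics beyond Lemma~\ref{stable}.

\begin{lem}\label{algebra}
The map $\pi\colon S\to G$ is an isomorphism, and its inverse $\rho$ is a continuous action of $G$ on $Y$.
\end{lem}

\begin{proof}
\textbf{Step 1:} \emph{Let $0\ne b\in P$. Let $w$ be a product of elements of $\bar A$ and of groups $\bar U_\alpha$ with $\alpha(b)=0$. If $\pi(w)=1$, then $w$ commutes with $S$.}

Let $\alpha(b)=0$. Since $\alpha(v_0)\ne0$, there is $b'\in P$ near $b$ such that $S_{b'}$ contains both $S_b$ and $\bar U_\alpha$. The group $U_\alpha$ normalizes $\pi(S_b)$, and $\pi$ is injective on $S_{b'}$, so $\bar U_\alpha$ normalizes $S_b$. So does $\bar A$. Hence $w$ normalizes $S_b$. Since $\pi(w)=1$ and $\pi$ is injective on $S_b$, the element $w$ commutes with $S_b$. In the same way it commutes with $S_{-b}$.

It remains to see that $S_b$ and $S_{-b}$ generate $S$. If $\alpha(b)=0$, Lemma~\ref{full} gives roots $\beta,\beta'$ with $\alpha=\beta+\beta'$ and $\beta(b)=-\beta'(b)\ne0$. The restrictions of $\alpha$ and $\beta$ to $P$ are linearly independent, so those of $\beta$ and $\beta'$ are too. Hence some $S_{b'}$ with $b'\in P$ contains $\bar U_\beta$, $\bar U_{\beta'}$ and $\bar U_\alpha$. Since $[e_\beta,e_{\beta'}]$ is a nonzero multiple of $e_\alpha$, we have $U_\alpha\subset\langle U_\beta,U_{\beta'}\rangle$. By injectivity on $S_{b'}$, also $\bar U_\alpha\subset\langle\bar U_\beta,\bar U_{\beta'}\rangle$.

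\medskip
\textbf{Step 2:} \emph{There is a subgroup $T\subset S$ that $\pi$ maps isomorphically onto $A$, such that each $\sigma\in T$ acts on $S$ by conjugation as $\overline{\pi(\sigma)}$ does.}

For a root $\alpha$ and real numbers $t,s$ with $s>0$ and $p=1+ts>0$, define $\sigma_\alpha(t,s)\in S$ by
\begin{equation}\label{sl2}
\bar u_\alpha(t)\,\bar u_{-\alpha}(s)=\bar u_{-\alpha}(s/p)\,\sigma_\alpha(t,s)\,\bar u_\alpha(t/p).
\end{equation}
A computation in $\mathrm{SL}_2\R$, which lifts to its universal cover by continuity from $t=0$, shows that $\pi(\sigma_\alpha(t,s))$ is $a_\alpha(p)=\exp((\log p)H_\alpha)$. By Step~1, applied to a nonzero $b\in P\cap\ker\alpha$,
\begin{equation}\label{inner}
\sigma_\alpha(t,s)\text{ and }\bar a_\alpha(p)\text{ induce the same automorphism of }S.
\end{equation}

We claim that $\sigma=\sigma_\alpha(t,s)$ commutes with $\bar A$. It clearly commutes with $\bar a$ for $a\in\exp\ker\alpha$, and it is trivial if $p=1$. Suppose that $p\neq1$, and for $m\ge1$ let $\sigma'=\sigma_\alpha(p^{1/m}-1,1)$. By \eqref{inner}, $\sigma(\sigma')^{-m}$ is central in $S$. So $\sigma$ commutes with $\sigma'$, and by \eqref{inner} again it commutes with $\bar a_\alpha(p^{1/m})$. The elements $a_\alpha(p^{1/m})$ generate a dense subgroup of $\exp\R H_\alpha$, and the claim follows by continuity.

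Conjugating \eqref{sl2} by $\bar A$ replaces $(t,s)$ by $(\lambda t,s/\lambda)$, for any $\lambda>0$. So $\sigma_\alpha(t,s)$ depends only on $p$, and we denote it by $\sigma_\alpha(p)$. By the claim and \eqref{inner}, all these elements commute with each other.

Apply \eqref{sl2} twice to $\bar u_\alpha(t')\bar u_\alpha(t)\bar u_{-\alpha}(s)$, and once to $\bar u_\alpha(t'+t)\bar u_{-\alpha}(s)$. With $p'=1+t's/p>0$, the comparison gives
\[
\sigma_\alpha(p'p)^{-1}\sigma_\alpha(p')\sigma_\alpha(p)\in\bar U_\alpha.
\]
This element lies in $\ker\pi$, so it is trivial. Thus $\sigma_\alpha$ is a homomorphism on $\R_{>0}$. Let $T$ be generated by the images of the $\sigma_\alpha$ with $\alpha$ simple. The corresponding $H_\alpha$ form a basis of $\fa$, so $\pi\colon T\to A$ is an isomorphism.

\medskip
\textbf{Step 3:} \emph{For $\beta\ne\pm\alpha$, the Chevalley relation
\[
[u_\alpha(t),u_\beta(s)]=\prod_{i,j\ge1}u_{i\alpha+j\beta}(c_{ij}t^is^j)
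\]
of $G$ also holds in $S$.}

Let $w(t,s)\in S$ be the quotient of the two sides, written with bars. If $\alpha$ and $\beta$ are linearly independent on $P$, then $w(t,s)$ lies in some $S_b$ with $b\in P$, and so it is trivial. Otherwise $\alpha$ and $\beta$ vanish on a common nonzero $b\in P$, and $w(t,s)$ is central in $S$ by Step~1. By Step~2 it then commutes with $\bar A$. Since $\alpha$ and $\beta$ are independent on $\fa$, this gives $w(t,s)=w(\lambda t,\lambda s)$ for all $\lambda>0$. Letting $\lambda\to0$, we get $w(t,s)=1$.

\medskip
\textbf{Step 4:} \emph{Construction of $\rho$.}

Put $S^\pm=S_{\mp v_0}$, so that $\pi$ maps $S^\pm$ isomorphically onto $N^\pm$. Then $\pi$ maps $\Omega=S^-TS^+$ bijectively onto the open set $N^-AN^+$. Let $\theta$ be the inverse. The point $\theta(x)z$ is continuous in $(x,z)\in N^-AN^+\times Y$. Let $x_*=\prod u_{-\alpha}(1)$, where the product runs over the simple roots in any order.

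We claim that if $\alpha$ is simple, $u\in U_{\pm\alpha}$ is near $1$, and $x$ is near $x_*$, then $\bar u\,\theta(x)\in\Omega$. This is clear for $u\in U_{-\alpha}$. Let $R$ be generated by the $\bar U_\beta$ with $\beta$ negative and $\beta\ne-\alpha$. By Step~3, both $\bar U_\alpha$ and $\bar U_{-\alpha}$ normalize $R$. So $\theta(x)\in R\,\bar u_{-\alpha}(s)\,TS^+$ with $s$ near $1$. For small $t$, \eqref{sl2} gives
\[
\bar u_\alpha(t)\,\theta(x)\in R\,\bar u_{-\alpha}(s/p)\,\sigma_\alpha(p)\,\bar u_\alpha(t/p)\,TS^+\subset\Omega,
\]
which proves the claim. It follows that $\bar u\,\theta(x)=\theta(ux)$.

For $x$ near $1$ put $\rho(x)=\theta(xx_*)\theta(x_*)^{-1}$. Then $\rho(1)=1$, and $\rho(ux)=\bar u\rho(x)$ for $u$ as above. The vectors $e_{\pm\alpha}$ with $\alpha$ simple generate $\fg$. By Chow's theorem, every $x'$ near $1$ is a product of such elements $u$, with all partial products near $1$. Hence $\rho(x'x)=\rho(x')\rho(x)$ for $x$ and $x'$ near $1$.

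Since $G$ is simply connected, this local homomorphism extends to a homomorphism $\rho\colon G\to S$. It is a continuous action, and $\pi\rho=\mathrm{id}$. Its image contains $\bar U_{\pm\alpha}$ for every simple $\alpha$. These groups generate $S^\pm$, and hence $S$. So $\rho$ is onto, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{top}}

By Lemma~\ref{algebra}, $\bar a\rho(x)\bar a^{-1}=\rho(axa^{-1})$. So
\[
\zeta(a)=\bar a^{-1}\rho(a)
\]
defines a continuous action of $A$ on $Y$ that commutes with $S\bar A$ and fixes the first coordinate.

The group $S\bar A=\rho(G)\zeta(A)$ is transitive on $Y$. Indeed, by Lemma~\ref{chains}, $S$ can move the second coordinate anywhere, and then $\bar A$ adjusts the first. Hence $\zeta(A)$ is transitive on the fiber $\{1\}\times A$. A quotient of $\R^k$ by a nontrivial closed subgroup is not homeomorphic to $\R^k$, so $\zeta$ is also free on this fiber. Thus $G\times A$ acts simply transitively on $Y$, through $\rho$ and $\zeta$.

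Let $z_0=(1,1)$, and define $\hat h\colon G\to G$ by $\rho(x)z_0=(x,\hat h(x))$. Then
\begin{equation}\label{graph}
\rho(x)\zeta(a)z_0=\bar a^{-1}\rho(ax)z_0=\bigl(x,\hat h(ax)\bigr).
\end{equation}
So $\hat h$ maps each coset $Ax$ bijectively onto itself. It is a continuous bijection of $G$, and hence a homeomorphism by invariance of domain. By the definition of $\bar u$, it sends $N^\pm$-orbits into leaves of $\hat\W^\pm$.

For $b\in P_0$ and $\gamma\in\Gamma$, the maps $(x,y)\mapsto(x,\hat g_by)$ and $(x,y)\mapsto(x\gamma,y\gamma)$ of $Y$ commute with $S\bar A$. They send $z_0$ to $\zeta(e^{\ell(b)})z_0$ and to $\rho(\gamma)\zeta(a_\gamma)z_0$ respectively, for unique $\ell(b)\in\fa$ and $a_\gamma\in A$. Applying these maps to $\rho(x)z_0$ and using \eqref{graph}, we get
\[
\hat g_b(\hat h(x))=\hat h(e^{\ell(b)}x),\qquad\hat h(x)\gamma=\hat h(a_\gamma x\gamma).
\]
It follows that $\ell$ is a continuous homomorphism, and that $\gamma\mapsto a_\gamma$ is a homomorphism $\Gamma\to A$. The latter is trivial by Theorem~\ref{T}. So $\hat h$ descends to $X$, and $h=\phi\circ\hat h$ is the required conjugacy.

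Finally, $\hat h(x)x^{-1}\in A$ is bounded, because $X$ is compact. Comparing $\hat g_b^m(\hat h(x))=\hat h(e^{m\ell(b)}x)$ with \eqref{gb} as $m\to\infty$ gives $\ell(b)=b+o(1)$ for $b=v_0$ and $b=v$. \qed

\section{Smoothness of the conjugacy}\label{smooth}

We finish the proof of Proposition~\ref{rigid} by showing that $h$ is a $C^\infty$ diffeomorphism. Put $v_1=\ell(v_0)$ and $a=e^{v_1}$, so that $f\circ h=h\circ a$. For small $\delta$, the vector $v_1$ lies in the chamber of $v_0$, and $\ell(v)$ is transverse to $v_1$.

\begin{lem}
The map $h$ is $C^\infty$.
\end{lem}

\begin{proof}
By Theorem~\ref{subell}, it suffices to show that $h$ has continuous derivatives of all orders along each $U_\alpha$. We treat a negative root $\alpha$; for a positive root, use $f^{-1}$. Let $\cH_x$ and $q$ be given by Theorem~\ref{nf} for $F=f$, and put
\[
\omega_x(t)=\cH_{h(x)}\bigl(h(u_\alpha(t)x)\bigr)\in E^-(h(x))\subset\fg.
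\]
This is continuous in $(x,t)$. We shall show that it is a polynomial in $t$ of bounded degree.

The group $\ell(P_0)=\Z v_1+\R\ell(v)$ contains a nonzero $b$ with $\alpha(b)=0$. This $b$ is full, so by Lemma~\ref{full} almost every $x$ has a dense $e^b$-orbit. Fix such an $x$. Let $\mathcal F_i$ be the space of functions $Q\circ\omega_x$, where $Q$ is a real polynomial on $\fg$ of degree at most $i$. Its dimension is finite and bounded independently of $x$. In particular, it is closed under pointwise limits.

Put $\lambda=e^{\alpha(v_1)}<1$, and fix $m\in\Z$ and $s\in\R$. For $n\in\Z$, the translation $e^{nb}a^m$ conjugates $u_\alpha(t)$ to $u_\alpha(\lambda^mt)$, and $h$ conjugates it to an element of $\cZ(f)$. By Theorem~\ref{nf}(a), the coordinates of $t\mapsto\omega_y(\lambda^mt)$ lie in $\mathcal F_q$ when $y=e^{nb}a^mx$. These points are dense as $n$ varies, so the same holds for every $y\in X$. Take $y=u_\alpha(s)x$. By Theorem~\ref{nf}(b), the coordinates of
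\[
t\mapsto\omega_x(\lambda^mt+s)=\cH_{h(x)}\circ\cH_{h(y)}^{-1}\bigl(\omega_y(\lambda^mt)\bigr)
\]
lie in $\mathcal F_{q^2}$.

As $m$ and $s$ vary, these coordinates span a space $\mathcal F\subset\mathcal F_{q^2}$ of continuous functions. It is invariant under all translations and under $t\mapsto\lambda t$. The translations act on $\mathcal F$ as a continuous one-parameter group $e^{sL}$. The dilation conjugates $L$ to $\lambda L$, so $L$ is nilpotent. Hence every $\varphi\in\mathcal F$ is a polynomial, $\varphi(s)=(e^{sL}\varphi)(0)$, of degree less than $\dim\mathcal F_{q^2}$.

Thus $\omega_x$ is a polynomial of bounded degree for a dense set of $x$. By continuity this holds for every $x$, and the coefficients are continuous in $x$. Since $h(u_\alpha(t)x)=\cH_{h(x)}^{-1}(\omega_x(t))$, all derivatives $e_\alpha^mh$ exist and are continuous.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{rigid}]
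It remains to show that the smooth function $\Delta=\det Dh$ has no zeros. Since $\det\Ad(a)=1$, we have
\[
\Delta(ax)=\det Df(h(x))\,\Delta(x),\qquad\det Df=1+o(1).
\]
Suppose that $\Delta(x)=0$, and let $n\in N^-$. Then $\Delta(a^mx)=0$ for all $m\ge0$. As $\Delta$ is Lipschitz,
\[
e^{-o(1)m}|\Delta(nx)|\le|\Delta(a^mnx)|=O\bigl(d(a^mnx,a^mx)\bigr)=O(e^{-\kappa m}).
\]
So $\Delta(nx)=0$. The same argument with $a^{-1}$ applies to $N^+$. The zero set of $\Delta$ is therefore $G$-invariant, so it is empty or all of $X$. Since $h$ is onto, Sard's theorem excludes the second case. Hence $h$ is a $C^\infty$ diffeomorphism, and $h^{-1}fh=a\in A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{BCW} C.~Bonatti, S.~Crovisier and A.~Wilkinson, The $C^1$ generic diffeomorphism has trivial centralizer, \emph{Publ. Math. IH\'ES} 109 (2009), 185--244.

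\bibitem{BGV} C.~Bonatti, X.~G\'omez-Mont and M.~Viana, G\'en\'ericit\'e d'exposants de Lyapunov non-nuls pour des produits d\'eterministes de matrices, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 579--624.

\bibitem{DK} D.~Damjanovi\'c and A.~Katok, Local rigidity of partially hyperbolic actions. II: The geometric method and restrictions of Weyl chamber flows on $SL(n,\R)/\Gamma$, \emph{Int. Math. Res. Not.} (2011), 4405--4430.

\bibitem{DWWX} D.~Damjanovi\'c, A.~Wilkinson, C.~Wu and D.~Xu, The symmetries of affine $K$-systems and a program for centralizer rigidity, arXiv:2504.09084.

\bibitem{DWX} D.~Damjanovi\'c, A.~Wilkinson and D.~Xu, Pathology and asymmetry: centralizer rigidity for partially hyperbolic diffeomorphisms, \emph{Duke Math. J.} 170 (2021), 3815--3890.

\bibitem{GPS} M.~Grayson, C.~Pugh and M.~Shub, Stably ergodic diffeomorphisms, \emph{Ann. of Math.} 140 (1994), 295--329.

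\bibitem{GK} M.~Guysinsky and A.~Katok, Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations, \emph{Math. Res. Lett.} 5 (1998), 149--163.

\bibitem{HPS} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem{KaSa} B.~Kalinin and V.~Sadovskaya, Normal forms on contracting foliations: smoothness and homogeneous structure, \emph{Geom. Dedicata} 183 (2016), 181--194.

\bibitem{KS94} A.~Katok and R.~Spatzier, Subelliptic estimates of polynomial differential operators and applications to rigidity of abelian actions, \emph{Math. Res. Lett.} 1 (1994), 193--202.

\bibitem{KS97} A.~Katok and R.~Spatzier, Differential rigidity of Anosov actions of higher rank abelian groups and algebraic lattice actions, \emph{Proc. Steklov Inst. Math.} 216 (1997), 287--314.

\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.

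\bibitem{Smale} S.~Smale, Mathematical problems for the next century, \emph{Math. Intelligencer} 20 (1998), no.~2, 7--15.

\bibitem{St} R.~Steinberg, \emph{Lectures on Chevalley Groups}, University Lecture Series 66, American Mathematical Society, 2016.

\bibitem{Ts} M.~Tsujii, Non-stationary normal coordinates on neighborhoods of Pesin stable manifolds, arXiv:2602.05188.

\bibitem{V} K.~Vinhage, On the rigidity of Weyl chamber flows and Schur multipliers as topological groups, \emph{J. Mod. Dyn.} 9 (2015), 25--49.

\bibitem{VW} K.~Vinhage and Z.~J.~Wang, Local rigidity of higher rank homogeneous abelian actions: a complete solution via the geometric method, \emph{Geom. Dedicata} 200 (2019), 385--439.

\bibitem{W} Z.~W.~Wang, Local centralizer rigidity near elements of the Weyl chamber flow, arXiv:2309.07282.

\bibitem{W2} Z.~W.~Wang, Local centralizer rigidity for twisted Weyl chamber flows, arXiv:2606.09075.

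\bibitem{WW} Z.~W.~Wang and A.~Wilkinson, Local centralizer rigidity for a non-generic diagonal map, arXiv:2609.04643.

\end{thebibliography}

\end{document}
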